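\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{desideratum}{Desideratum}

\newcommand{\pt}{\mathbb{P}}
\newcommand{\MP}{\overline{\mathbb{P}}}
\newcommand{\DP}{\overline{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\quot}[1]{\text{``}#1\text{''}}
\newcommand{\disc}[1]{\par\hfill{\upshape\small(#1)}}

\title{Logical Induction with Polynomial Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garrabrant, Benson-Tilsen, Critch, Soares and Taylor constructed a computable reasoner whose probabilities on logical sentences outpace deduction, and which knows its present beliefs and trusts its future ones. They left open whether such a reasoner can be efficient. We show that it can. For every $d$ there is a deterministic algorithm that takes time $n^{O(d)}$ on day $n$ and has all eleven properties stated in their paper, for all patterns that can be generated in time $n^d$. For any computable $h$ increasing to infinity, however slowly, one algorithm running in time $n^{h(n)}$ has these properties for all polynomial-time patterns, and no bounded exponent suffices. The properties follow from a single new inexploitability criterion, which we meet by linear programming. A change of criterion is needed: meeting the original one is NP-hard, and over the standard proof search for Peano arithmetic it unconditionally requires time $2^{n^{\Omega(1)}}$.
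\end{abstract}

\section{Introduction}

A mathematician who has seen a thousand instances of a pattern proved will bet on the next instance without waiting for a proof. Her guess is useful because it is cheap. She reaches it in little more time than it takes to read the claim, while the proof might take years. Can a formal theory of mathematical guessing be cheap in the same way?

The most successful theory so far is the \emph{logical induction} of Garrabrant et al.\ \cite{tark,li}. A reasoner publishes probabilities $\pt_n(\phi)$ on each day $n$, these are read as share prices, and no polynomial-time trader may make unbounded profits at bounded risk. This one requirement implies convergence, coherence, universal induction, timely learning of patterns, self-knowledge and self-trust.

The day number, however, does not measure the reasoner's effort. To produce one day's prices, the algorithm of \cite{li} ranges over exponentially many truth assignments and searches for a high-dimensional fixed point by brute force. It may believe the $n$th theorem of a pattern on day $n$ and yet have spent longer reaching that day than a proof search would have needed. Inefficiency is the first drawback named in the conclusion of \cite{tark}, and efficiency is the unmet Desideratum~14 of \cite{li}. Running the algorithm in slow motion does not help, because the timely properties are then lost.

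We show that the properties can be had at polynomial cost. The reasoner records its deductions as linear inequalities, so that a trader's risk can be measured by a linear program. Traders place any number of ordinary limit orders, together with a few orders that may depend on the day's prices in more complicated ways. We prove that such a market can be cleared quickly, and that such traders still enforce every property stated in \cite{tark}. This includes the self-referential properties, at exponentially fine precision.

Section~\ref{sec:des} says what we ask of an efficient reasoner.

Section~\ref{sec:rel} reviews other work and credits the ideas we borrow.

Section~\ref{sec:crit} gives the criterion and the main theorem.

Section~\ref{sec:props} derives the properties from the criterion.

Section~\ref{sec:con} constructs the reasoner.

Section~\ref{sec:low} proves lower bounds, and Section~\ref{sec:disc} describes what remains open.

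\section{Desiderata for Efficient Reasoning under Logical Uncertainty}\label{sec:des}

\begin{desideratum}[Polynomial Overhead]
Learning all patterns of a given complexity should cost only polynomially more time than writing one such pattern down.
\disc{See Sections~\ref{sec:con} and~\ref{sec:low}.}
\end{desideratum}

\noindent Savage \cite{savage} and Hacking \cite{hacking} asked for a theory of probability that respects the cost of thinking, and Aaronson \cite{aaronson} argued that complexity theory should measure that cost. The remaining desiderata come from \cite{tark}. They say what efficiency must preserve.

\begin{desideratum}[Good Limiting Beliefs]
Beliefs should converge to a coherent distribution that is non-dogmatic and dominates the universal semimeasure.
\disc{See Section~\ref{sec:limit}.}
\end{desideratum}

\begin{desideratum}[Timely Learning]
Logical and statistical patterns should be reflected in the beliefs before deduction confirms them.
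\disc{See Section~\ref{sec:timely}.}
\end{desideratum}

\begin{desideratum}[Reflection]
The reasoner should know its present beliefs and trust its future ones, without paradox.
\disc{See Sections~\ref{sec:know} and~\ref{sec:trust}.}
\end{desideratum}

\begin{desideratum}[Inexploitability]
The last three desiderata should follow from one Dutch book criterion that mentions none of them.
\disc{See Section~\ref{sec:crit}.}
\end{desideratum}

\section{Additional Related Work}\label{sec:rel}

Our debt to \cite{tark,li} is large. The market framework, continuous indicators, expectations, the use of Brouwer's theorem, and the merging of budgeted traders into one firm are theirs. So are the properties in Section~\ref{sec:props}. What is new is that an efficient reasoner has them. Their proofs use traders and a notion of risk that our criterion does not provide, so we prove everything afresh, adapting their trading ideas. Lemma~\ref{lem:sure} plays the role of their lemma on repeatable returns on investment.

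Earlier algorithms achieved statistical learning \cite{benford} or approximate coherence \cite{ic} separately. Kosoy and Appel \cite{ka} study polynomial-time estimators that are optimal on average over a distribution of instances. Oesterheld, Demski and Conitzer \cite{odc} give a related criterion for decisions, and keep its cost low by admitting hypotheses slowly, as we do. Neither work gives an efficient reasoner with the properties of \cite{tark}.

Choosing forecasts to defeat a continuous betting strategy is the defensive forecasting of Vovk, Takemura and Shafer \cite{vts}. Hazan and Kakade \cite{hk} connected high-dimensional calibration to PPAD, and Theorem~\ref{thm:ppad} is in the same spirit. Recent forecasters avoid fixed points by randomizing \cite{evi,fp}. Their guarantees concern outcomes that do not depend on the sampled forecast, whereas a sentence can refer to its own price.

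Pricing logically related securities is hard in general \cite{chen}. Dud\'ik, Lahaie and Pennock \cite{dlp} respond by replacing logical consistency with a growing set of linear constraints, and our ledgers follow this idea. Our clearing procedure solves one linear program per cell of a low-dimensional decomposition, a technique used for games of fixed rank by Kannan and Theobald \cite{kt} and for markets by Devanur and Kannan \cite{dk}.

\section{The Efficient Induction Criterion}\label{sec:crit}

Fix a consistent, computably axiomatized first-order theory $\Gamma$ that represents computations, such as PA. Thus $\Gamma$ proves the correct output of each halting computation and refutes all other outputs.

A \emph{valuation} is a map $V$ from sentences to $[0,1]$. A \emph{world} is the $\{0,1\}$-valuation given by a consistent completion of $\Gamma$. A \emph{pricing} is a rational valuation with finite support, written as a list. A \emph{market} is a computable sequence $\MP=(\pt_1,\pt_2,\dots)$ of pricings.

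A \emph{bundle} is an expression $A=a_0+\sum_i a_i\phi_i$ with finitely many distinct sentences and rational coefficients. We put $V(A)=a_0+\sum_i a_iV(\phi_i)$. The \emph{size} of $A$ is $\|A\|=\sum_{i\ge1}|a_i|$, so $|V(A)-V'(A)|\le\|A\|$ for any two valuations. Call $A$ \emph{valid} if $W(A)\ge0$ in every world $W$.

\begin{definition}[Ledger]
A \textbf{ledger} is a computable sequence $L_1\subseteq L_2\subseteq\cdots$ of finite sets of bundles whose union is the set of valid bundles. The valuations \textbf{plausible on day $n$} are those in
\[K_n=\{V : V(A)\ge0\text{ for all }A\in L_n\}.\]
\end{definition}

\noindent The sets $K_n$ decrease and contain every world. A bundle is valid exactly when $\Gamma$ refutes each of the finitely many truth assignments to its sentences that make it negative. Validity is therefore computably enumerable, and running the enumeration for $n$ steps gives a ledger computable in time $O(n)$.

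Write $\clip(x)=\min(1,\max(0,x))$. A \emph{ramp} is a function $p\mapsto\clip(p(C))$ of the prices $p$, where $C$ is a bundle. For rationals $a$ and $\delta>0$ we use the ramps
\[
\Ind_\delta(A>a):p\mapsto\clip\Big(\frac{p(A)-a}{\delta}\Big),\qquad
\Ind_\delta(A<a):p\mapsto\clip\Big(\frac{a-p(A)}{\delta}\Big).
\]
Each is positive exactly when its inequality holds, and equals $1$ when the inequality holds with margin $\delta$. A \emph{trigger} is an expression built from ramps by $\min$ and $\max$. Its \emph{rank} is the number of ramps in it.

\begin{definition}[Order]
An \textbf{order} is a pair $(\theta,B)$ of a trigger and a bundle. At prices $p$ it buys $\theta(p)$ copies of $B$. Its size is $\|B\|$, and $\theta(p)$ is its \textbf{fill}. The order is \textbf{plain} if $B=q\phi$ and $\theta(p)=\clip(a-b\,p(\phi))$ with $bq\ge0$. Every other order is \textbf{contingent}.
\end{definition}

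\noindent A plain order is a limit order or a market order on one sentence. The position it takes is a nonincreasing function of that sentence's price.

A \emph{time bound} is a nondecreasing function $T(n)\ge n$ computable in time $O(T(n))$.

\begin{definition}[Trader]
A \textbf{$T$-time trader} is a program with persistent memory that takes $O(T(n))$ steps on day $n$ and posts a list of orders. It may ask whether $\pt_m(A)\ge0$ for any bundle $A$ and any $m<n$. The total size of a day's orders, and the total rank of that day's contingent orders, must be bounded by a constant depending on the trader.
\end{definition}

\noindent Contingent orders pay a commission at some rate $\kappa\ge0$. An order $(\theta,B)$ posted on day $m$ yields the bundle $\theta(\pt_m)\,(B-\pt_m(B))$, less $\kappa\,\theta(\pt_m)\|B\|$ if it is contingent. The trader's \emph{holdings} $H_n$ are the sum of these yields over days $m\le n$. The trader \emph{exploits} $\MP$ at rate $\kappa$ if
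\[\{V(H_n): n\ge1,\ V\in K_n\}\]
is bounded below and unbounded above.

\begin{framed}
\begin{definition}[The Efficient Induction Criterion]
A market is a \textbf{$T$-inductor} over a ledger if no $T$-time trader exploits it at any rate $\kappa>0$. It is \textbf{strict} if this also holds for $\kappa=0$.
\end{definition}
\end{framed}

\noindent The criterion differs from that of \cite{tark} in three ways. Risk is measured by linear rather than propositional consequence. A trader's daily size is bounded, and so is the rank of its dependence on current prices outside plain orders. Finally, unless the inductor is strict, contingent orders pay an arbitrarily small commission. Traders keep the right to use exponentially steep ramps, and they may react discontinuously to past prices.

\begin{framed}
\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] There is an absolute constant $c_0$ with the following property. For every time bound $T$, some deterministic algorithm, given $L_1,\dots,L_n$ from any ledger, outputs $\pt_n$ in time $O\big((T(n)+|L_n|)^{c_0}\big)$, and $\MP$ is a $T$-inductor over that ledger. Here $|L_n|$ is the length of $L_n$ in bits.
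\item[(b)] Let $h$ be computable, nondecreasing and unbounded. Over any ledger computable in time $O(n)$, some market computable in time $O(n^{h(n)})$ is a strict $n^d$-inductor for every $d$.
\end{enumerate}
\end{theorem}
\end{framed}

\noindent The proof is in Section~\ref{sec:con}. Together with Section~\ref{sec:props} it gives our main conclusion.

\begin{corollary}
The eleven theorems of \cite[Section~5]{tark} hold, exactly as stated there, for a market computable in time $O(n^{h(n)})$. For each $d$, their restrictions to sequences computable in time $O(n^d)$, and to deferral functions $f$ computable in time $O(f(n)^d)$, hold for a market computable in time $n^{O(d)}$.
\end{corollary}

\section{Properties of Efficient Inductors}\label{sec:props}

\subsection{Notation}

Fix a time bound $t$. A sequence is \emph{fast} if its $n$th term is computable in time $O(t(n))$. A \emph{deferral function} is a function with $f(n)>n$ that is computable in time $O(t(f(n)))$. We write $x_n\eqsim_n y_n$ if $x_n-y_n\to0$, and $x_n\gtrsim_n y_n$ if $\liminf(x_n-y_n)\ge0$.

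Quotation marks form sentences and terms. Inside them, $n$ and the terms of fast sequences are written out, using binary numerals and codes of linear length. The symbols $\pt$ and $f$ stand for programs, which are left unevaluated.

The traders below only do arithmetic and bookkeeping on objects built from fast sequences. Each runs in time $O(t(n)^c)$ for one absolute constant $c$. \emph{Throughout this section, $\MP$ is a $t^c$-inductor.} The market of Theorem~\ref{thm:main}(b) meets this assumption for all polynomials $t$ at once.

\subsection{No sure things}

A trader may not have time to read a price exactly. But if it posts an order with fill $u_n$ on day $n$, then on the next day it can find, by bisection on each ramp, an estimate $\hat u_n\in[0,1]$ with $O(n)$ bits and $|\hat u_n-u_n|\le2^{-n}$.

To \emph{accumulate} a sequence of orders $(\theta_n,B_n)$ at scale $\lambda$ from day $s$, a trader posts $(\theta_n,\lambda B_n)$ on days $n=s,s+1,\dots$ and stops after the first day $e$ with $\lambda\sum_{n=s}^e\hat u_n\ge1$. If $\sum_n u_n=\infty$, this day arrives. Since the estimation errors sum to at most $1$,
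\begin{equation}\label{eq:acc}
1-\lambda\ \le\ \lambda\sum_{n=s}^e u_n\ \le\ 1+2\lambda .
\end{equation}

Most of our arguments open a position on day $n$ and adjust it on a later day.

\begin{definition}[Scheme]
A \textbf{scheme} consists of a deferral function $f$, opening orders $(\theta_n,A_n)$ of bounded rank and size, and plain closing orders $(\rho_n,B_n)$ of bounded size. The orders must be computable in time $O(t(n)^3)$. We write
\[
u_n=\theta_n(\pt_n),\qquad
J_n=\rho_n(\pt_{f(n)})\big(B_n-\pt_{f(n)}(B_n)\big),\qquad
G_n=A_n-\pt_n(A_n)+J_n .
\]
When no closing order is mentioned, $B_n=0$ and so $J_n=0$.
\end{definition}

\noindent Thus $G_n$ is the gain per unit opened on day $n$. No scheme has a positive average gain in all worlds.

\begin{lemma}[No Sure Thing]\label{lem:sure}
For every scheme with $\sum_n u_n=\infty$,
\[
\liminf_{N\to\infty}\ \min_{W}\ \frac{\sum_{n\le N}u_nW(G_n)}{\sum_{n\le N}u_n}\ \le\ 0,
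\]
where $W$ ranges over worlds.
\end{lemma}

\begin{proof}
Rescale so that $\|A_n\|+\|B_n\|\le1$. Then $|V(G_n)|\le1$ for every valuation $V$. If the claim fails, there are a rational $\eps\in(0,1)$ and an $N_0$ such that
\begin{equation}\label{eq:sure}
\sum_{n\le N}u_nW(G_n)\ge\eps\sum_{n\le N}u_n\qquad\text{for all $N\ge N_0$ and all worlds $W$.}
\end{equation}
We describe a trader that exploits $\MP$ at rate $\kappa=\eps/2$. It works in rounds, the first starting on day $N_0$.

In a round starting on day $s$, it accumulates $(\theta_n,A_n)$ at scale $\lambda=\eps/(16s)$, stopping on some day $e$. For each $n\in[s,e]$ it also posts the plain order $(\rho_n,\lambda\hat u_nB_n)$ on day $f(n)$. To find the orders due on day $m$, it runs the program for $f$ on each $n<m$ for $O(t(m))$ steps. The total size on any day is at most $1+2\lambda$.

Let $U=\lambda\sum_{n=s}^eu_n$, which lies in $[\frac12,2]$ by \eqref{eq:acc}, and let $Z$ be the total yield of the round. Using $\hat u_n$ in place of $u_n$ costs at most $\lambda$, and commission costs at most $\kappa U$. The terms with $n<s$ contribute at most $s-1$ to the left side of \eqref{eq:sure}. So in every world
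\[
W(Z)\ \ge\ \lambda\sum_{n=s}^eu_nW(G_n)-\lambda-\kappa U\ \ge\ \eps U-\lambda s-\kappa U\ \ge\ \eps/8 .
\]
Hence $Z-\eps/8$ is valid, and belongs to some $L_m$.

After its last order of the round, the trader starts a background computation, performing one step per day. This computation finds $Z$ exactly, using a program for $\MP$, and then finds such an $m$. The round ends when the computation has finished and day $m$ has passed. The next round then begins.

Each finished round is worth at least $\eps/8$ in every plausible valuation. An unfinished round is worth at least $-(1+\kappa)U-(1+\lambda)\ge-5$ in every valuation. So after $j$ rounds the holdings are worth at least $j\eps/8-5$ throughout $K_n$. Every round ends and $K_n$ is nonempty, so the trader exploits $\MP$.
\end{proof}

\begin{lemma}[Guarded Induction]\label{lem:guard}
Consider a scheme and numbers $\eps_n\to0$ such that, whenever $u_n>0$, we have $W(A_n+J_n)\ge-\eps_n$ in every world. Then $u_n\pt_n(A_n)\gtrsim_n0$.
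\end{lemma}

\begin{proof}
Fix a rational $\eps>0$. Replace $\theta_n$ by $\min(\theta_n,\Ind_\eps(A_n<-\eps))$, and call the new fills $u_n'$. For large $n$ with $u'_n>0$, we have $W(G_n)\ge\eps/2$ in every world. By Lemma~\ref{lem:sure}, $\sum_n u'_n<\infty$, so $u'_n\to0$.

When $u_n>0$, we have $\pt_n(A_n)\ge-\eps_n-\|A_n\|-\|B_n\|\ge-C$ for a constant $C>0$. When $\pt_n(A_n)\le-2\eps$, we have $u_n=u_n'$. So $u_n\pt_n(A_n)\ge-2\eps-Cu'_n$ for all $n$. As $\eps$ was arbitrary, the claim follows.
\end{proof}

\subsection{Properties of the limit}\label{sec:limit}

\begin{theorem}[Convergence]
For every sentence $\phi$, the limit $\pt_\infty(\phi)=\lim_n\pt_n(\phi)$ exists.
\end{theorem}

\begin{proof}
Otherwise there are rationals $a<b$ and $\delta>0$ such that $\pt_n(\phi)$ is infinitely often below $a-\delta$ and infinitely often above $b+\delta$. Let a trader alternately accumulate the plain orders $(\Ind_\delta(\phi<a),\phi)$ and $(\Ind_\delta(\phi>b),-\phi)$, at scale $\lambda=(b-a)/8$. In one cycle it buys $x$ shares and sells $y$ shares, where $|x-1|,|y-1|\le2\lambda$. In any valuation $V$ the cycle is worth at least
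\[x(V(\phi)-a)+y(b-V(\phi))\ge b-a-4\lambda=(b-a)/2 .\]
An unfinished cycle is worth at least $-4$, and every cycle finishes. So the trader exploits $\MP$.
\end{proof}

\begin{theorem}[Limit Coherence]
There is a probability measure $\Pr$ on worlds such that $\Pr(W(\phi)=1)=\pt_\infty(\phi)$ for all $\phi$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:guard} with $\theta_n=1$ and $A_n=A$ gives $\pt_\infty(A)\ge0$ for every valid $A$. So $\pt_\infty$ satisfies every linear equation that holds in all worlds. In particular it gives theorems the value $1$, agrees on provably equivalent sentences, and is additive on provably exclusive ones. It is thus a finitely additive probability on the clopen sets of worlds. The space of worlds is compact, so it extends to a measure.
\end{proof}

The remaining properties of the limit come from one trader who buys cheap lottery tickets. A \emph{semimeasure} is a function $M\ge0$ on bitstrings that is at most $1$ on the empty string and satisfies $M(\sigma0)+M(\sigma1)\le M(\sigma)$. We write $\tau\preceq\sigma$ if $\tau$ is a prefix of $\sigma$.

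\begin{lemma}[Lottery]\label{lem:lot}
Let $M$ be a lower semicomputable semimeasure. Let $\sigma\mapsto\psi_\sigma$ be a computable family of sentences such that, for each $\sigma$, some world satisfies all $\psi_\tau$ with $\tau\preceq\sigma$. Then there is $C>0$ with $\pt_\infty(\psi_\sigma)\ge C\,M(\sigma)$ for all $\sigma$.
\end{lemma}

\begin{proof}
For nonnegative weights $x_\sigma$ with finite support,
\begin{equation}\label{eq:tree}
\sum_\sigma x_\sigma M(\sigma)\le\max_\sigma\sum_{\tau\preceq\sigma}x_\tau .
\end{equation}
Indeed, induction from the leaves shows that $\sum_{\tau\succeq\sigma}x_\tau M(\tau)$ is at most $M(\sigma)$ times the greatest weight of a downward path starting at $\sigma$.

To each triple $(j,\sigma,\mu)$, with $j\ge1$ and rational $0<\mu<M(\sigma)$, associate the plain order
\[\big(\Ind_\pi(\psi_\sigma<2\pi),\ \psi_\sigma\big),\qquad\pi=2^{-j}\mu .\]
We call $j$ its level. The trader enumerates the triples with their orders, each infinitely often, performing one step per day. It posts each order that appears, unless the level has been retired.

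Let $x^j_\sigma$ be the number of shares bought so far through triples $(j,\sigma,\cdot)$, and let $X_j=\max_\sigma\sum_{\tau\preceq\sigma}x^j_\tau$. From its estimated fills the trader knows $X_j$ to within $1$. It retires level $j$ once the estimate reaches $j$. So $X_j\le j+2$ always, and $X_j\ge j-1$ at retirement. By \eqref{eq:tree}, total spending is at most
\[\sum_j2^{1-j}\sum_\sigma x^j_\sigma M(\sigma)\le\sum_j2^{1-j}(j+2)=8 .\]
The trader never sells, so its holdings are worth at least $-8$ in every valuation.

Suppose no $C$ exists. Then for each $j$ some triple has $\pt_\infty(\psi_\sigma)<2^{-j}\mu$. Its order is filled completely whenever it is posted late enough, so level $j$ is eventually retired. At that point some world values the holdings at $j-9$ or more. Worlds are always plausible, so the trader exploits $\MP$.
\end{proof}

\begin{theorem}[Non-Dogmatism]
If $\Gamma\nvdash\neg\phi$ then $\pt_\infty(\phi)>0$, and if $\Gamma\nvdash\phi$ then $\pt_\infty(\phi)<1$. More generally, if a computable sequence of sentences $\alpha_1,\alpha_2,\dots$ is jointly consistent with $\Gamma$, then $\inf_k\pt_\infty(\alpha_1\wedge\dots\wedge\alpha_k)>0$.
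\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:lot} with $\psi_\sigma=\alpha_1\wedge\dots\wedge\alpha_{|\sigma|}$ and with $M$ the point mass on $000\cdots$. For the first claims, take every $\alpha_i$ to be $\phi$, or every $\alpha_i$ to be $\neg\phi$, and use coherence.
\end{proof}

\begin{theorem}[Domination of the Universal Semimeasure]
Let $b_1,b_2,\dots$ be zero-arity predicate symbols absent from the axioms of $\Gamma$. Let $\psi_\sigma$ be the conjunction saying that $b_1,\dots,b_{|\sigma|}$ have the truth values $\sigma$. If $M$ is a universal semimeasure, there is $C>0$ with $\pt_\infty(\psi_\sigma)\ge C\,M(\sigma)$ for all $\sigma$.
\end{theorem}

\begin{proof}
Each $\psi_\sigma$ is consistent with $\Gamma$ and implies $\psi_\tau$ for $\tau\preceq\sigma$. Apply Lemma~\ref{lem:lot}.
\end{proof}

\subsection{Outpacing deduction}\label{sec:timely}

\begin{theorem}[Provability Induction]\label{thm:pi}
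If $(A_n)$ is a fast sequence of valid bundles of bounded size, then $\pt_n(A_n)\gtrsim_n0$. In particular, $\pt_n(\phi_n)\eqsim_n1$ for every fast sequence of theorems, and $\pt_n(\psi_n)\eqsim_n0$ for every fast sequence of refutable sentences.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:guard} with $\theta_n=1$. The special cases are $A_n=\phi_n-1$ and $A_n=-\psi_n$.
\end{proof}

\noindent The proofs of the $\phi_n$ may be arbitrarily long, while $\pt_n$ takes time polynomial in $t(n)$. So the reasoner outpaces deduction in actual computation steps.

\begin{theorem}[Halting Patterns]
Let $(m_n)$ and $(x_n)$ be fast sequences of Turing machines and inputs.
\begin{enumerate}
\item If every $m_n$ halts on $x_n$, then $\pt_n(\quot{m_n\text{ halts on }x_n})\eqsim_n1$.
\item If no $m_n$ halts on $x_n$, then $\pt_n(\quot{m_n\text{ halts on }x_n\text{ within }F(n)\text{ steps}})\eqsim_n0$ for every computable $F$, which is named in the sentence by a program.
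\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Gamma$ represents computations, the sentences in the first part are provable and those in the second are refutable. Apply Theorem~\ref{thm:pi}.
\end{proof}

The reasoner also learns frequencies. The next theorem formalizes Desiderata~4 and~5 of \cite{tark} in the manner of \cite{li}. Call $(u_n)$ a \emph{weighting} if $\sum_nu_n=\infty$ and $u_n=\theta_n(\pt_n)$ for triggers of bounded rank computable in time $O(t(n)^3)$.

\begin{theorem}[Statistical Patterns and Calibration]
Let $(\phi_n)$ be a fast sequence of sentences decided by $\Gamma$, with truth values $y_n$. For a weighting $(u_n)$, put $\bar y_N=\sum_{n\le N}u_ny_n/\sum_{n\le N}u_n$.
\begin{enumerate}
\item If $u_n>0$ only when $\pt_n(\phi_n)\in[a,b]$, then $(\bar y_N)$ has a limit point in $[a,b]$.
\item If $\bar y_N\to p$ for every weighting, then $\pt_n(\phi_n)\eqsim_np$.
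\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta_N=\sum_{n\le N}u_n(y_n-\pt_n(\phi_n))/\sum_{n\le N}u_n$. Lemma~\ref{lem:sure} with $A_n=\pm\phi_n$ gives $\liminf\beta_N\le0\le\limsup\beta_N$. Also $|\beta_N-\beta_{N-1}|\le2/\sum_{n\le N}u_n\to0$. So $0$ is a limit point of $(\beta_N)$, and the first part follows.

For the second, take a rational $a<p$ and $\theta_n=\Ind_1(\phi_n<a)$. If $\sum_nu_n=\infty$, then $\liminf\beta_N\ge p-a>0$, which is impossible. So $u_n\to0$, and $\liminf\pt_n(\phi_n)\ge a$. The upper bound is symmetric.
\end{proof}

\subsection{Self-knowledge}\label{sec:know}

Since $\MP$ is computable, $\Gamma$ correctly decides every comparison between a price and a rational. The market can therefore be asked about itself.

\begin{theorem}[Self-knowledge]
Let $(\phi_n)$, $(a_n)$, $(b_n)$, $(\delta_n)$ be fast sequences of sentences and rationals, with $\delta_n>0$. Let $\psi_n=\quot{a_n<\pt_n(\phi_n)<b_n}$. There are positive rationals $\eps_n\to0$ such that, for all $n$:
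\begin{enumerate}
\item if $\pt_n(\phi_n)\in(a_n+\delta_n,b_n-\delta_n)$, then $\pt_n(\psi_n)>1-\eps_n$;
\item if $\pt_n(\phi_n)\notin(a_n-\delta_n,b_n+\delta_n)$, then $\pt_n(\psi_n)<\eps_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u_n$ and $v_n$ be the values at $\pt_n$ of the triggers
\[
\min\big(\Ind_{\delta_n}(\phi_n>a_n),\Ind_{\delta_n}(\phi_n<b_n)\big),\qquad
\max\big(\Ind_{\delta_n}(\phi_n<a_n),\Ind_{\delta_n}(\phi_n>b_n)\big).
\]
If $u_n>0$ then $\psi_n$ is provable, and if $v_n>0$ then it is refutable. Lemma~\ref{lem:guard}, with the bundles $\psi_n-1$ and $-\psi_n$ respectively, shows that
\[\eps_n:=u_n(1-\pt_n(\psi_n))+v_n\pt_n(\psi_n)+1/n\]
tends to $0$. In the first case $u_n=1$, and in the second $v_n=1$.
\end{proof}

\begin{theorem}[Paradox Resistance]
Let $p\in(0,1)$ be rational, and let $(\chi_n)$ be a fast sequence such that $\Gamma$ proves $\chi_n\leftrightarrow\quot{\pt_n(\chi_n)<p}$ for each $n$. Then $\pt_n(\chi_n)\to p$.
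\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:guard} with $\theta_n=\Ind_1(\chi_n<p)$ and $A_n=\chi_n-1$. It gives $u_n(1-\pt_n(\chi_n))\to0$, where $u_n=\max(0,p-\pt_n(\chi_n))$. When $u_n>0$ the second factor exceeds $1-p$, so $u_n\to0$. In the same way, $\Ind_1(\chi_n>p)$ and $-\chi_n$ give $\max(0,\pt_n(\chi_n)-p)\to0$.
\end{proof}

\subsection{Self-Trust}\label{sec:trust}

We use the expectations of \cite{li}. For a term $X$ naming a number in $[0,1]$, put
\[
\langle X\rangle_n=\frac1n\sum_{i=0}^{n-1}\quot{X>i/n},\qquad \EE_n(X)=\pt_n(\langle X\rangle_n).
\]
If $X$ has the rational value $x$ in a world $W$, then $|W(\langle X\rangle_n)-x|\le1/n$.

\begin{theorem}[No Expected Net Update]
For every deferral function $f$ and fast sequence $(\phi_n)$,
\[\pt_n(\phi_n)\eqsim_n\EE_n(\quot{\pt_{f(n)}(\phi_n)}).\]
\end{theorem}

\begin{proof}
Open with $\theta_n=1$ and $A_n=\phi_n-\langle\quot{\pt_{f(n)}(\phi_n)}\rangle_n$, and close with $(1,-\phi_n)$. Then $J_n=\pt_{f(n)}(\phi_n)-\phi_n$, so $|W(A_n+J_n)|\le1/n$ in every world. Lemma~\ref{lem:guard} gives $\pt_n(A_n)\gtrsim_n0$. Negating both bundles gives the reverse inequality.
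\end{proof}

The last property says that, given that its later self will assign $\phi_n$ a probability above $p_n$, the reasoner assigns it at least about $p_n$ now.

\begin{theorem}[Self-Trust]
Let $f$ be a deferral function, and let $(\phi_n)$, $(\delta_n)$, $(p_n)$ be fast sequences of sentences, positive rationals and rational probabilities. Define the terms
\[
Z_n=\quot{\clip\big((\pt_{f(n)}(\phi_n)-p_n)/\delta_n\big)},\qquad Y_n=\quot{\mathbf 1(\phi_n)\cdot Z_n},
\]
where $\mathbf 1(\phi)$ names the truth value of $\phi$. Then $\EE_n(Y_n)\gtrsim_np_n\,\EE_n(Z_n)$.
\end{theorem}

\begin{proof}
Open with $\theta_n=1$ and $A_n=\langle Y_n\rangle_n-p_n\langle Z_n\rangle_n$. Close with the plain order $(\Ind_{\delta_n}(\phi_n>p_n),-\phi_n)$. Its fill $z_n$ on day $f(n)$ is the value of $Z_n$ in every world. Hence
\begin{align*}
W(A_n+J_n)&\ge z_nW(\phi_n)-p_nz_n-\tfrac2n+z_n\big(\pt_{f(n)}(\phi_n)-W(\phi_n)\big)\\
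&=z_n\big(\pt_{f(n)}(\phi_n)-p_n\big)-\tfrac2n\ \ge\ -\tfrac2n .
\end{align*}
Lemma~\ref{lem:guard} gives $\pt_n(A_n)\gtrsim_n0$.
\end{proof}

\noindent Many days may defer to the same later day, and $\delta_n$ may be exponentially small. This is why the criterion allows an unbounded number of steep plain orders.

\section{Constructing an Efficient Inductor}\label{sec:con}

\subsection{Clearing one day}

A day's orders involve many sentences, and their ramps may be too steep for any small grid of prices. So we put a grid on the \emph{values of the ramps} in the contingent orders. Once these values are roughly fixed, the plain orders confine each price to an interval, and what remains is a linear program. Commission pays for the rounding error. Brouwer's theorem is used only to show that one of the programs is feasible.

We use the fact that rational linear programs can be solved exactly in polynomial time \cite{schrijver}.

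\begin{lemma}[Clearing]\label{lem:clear}
Let $\eta,\tau\ge0$, and let $0=\gamma_0<\dots<\gamma_N=1$ be rationals with $\gamma_{i+1}-\gamma_i\le\eta\gamma_i+\tau$. Consider a list of orders of total size at most $1$ whose contingent orders have total rank $R$. Let $\ell$ be the bit length of the list and the grid. In time $N^R\poly(\ell)$ one can find a pricing $p$ of length $\poly(\ell)$ such that, for every valuation $V$,
\[
\sum_{\text{all }(\theta,B)}\theta(p)\big(V(B)-p(B)\big)\ \le\ \eta\sum_{\text{contingent }(\theta,B)}\theta(p)\|B\|+\tau .
\]
\end{lemma}

\begin{proof}
Let $S$ be the set of sentences occurring in the orders, including their triggers. All other sentences get price $0$. Write $B[\phi]$ for the coefficient of $\phi$ in $B$. The net demand for $\phi\in S$ is
\[
z_\phi(p)=d_\phi(p(\phi))+e_\phi(p),\qquad e_\phi(p)=\sum_{\text{contingent}}\theta(p)B[\phi],
\]
where $d_\phi$ is the demand from plain orders. The function $d_\phi$ is continuous, piecewise linear and nonincreasing.

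\emph{The programs.} A \emph{cell} assigns an index $i\in\{0,\dots,N-1\}$ to each of the $R$ ramps. A point $p\in[0,1]^S$ lies in the cell if each ramp takes a value in its interval $[\gamma_i,\gamma_{i+1}]$. For the ramp $\clip(p(C))$ this means that $p(C)\ge\gamma_i$ unless $i=0$, and $p(C)\le\gamma_{i+1}$ unless $i=N-1$. These are linear constraints.

Fix a cell. For each contingent trigger $\theta$, let $\theta^-$ and $\theta^+$ be its values when every ramp is replaced by its lower or upper endpoint, respectively. Since $\min$ and $\max$ commute with increasing maps, $(\theta^-,\theta^+)=(\gamma_j,\gamma_{j+1})$ for some $j$. For $p$ in the cell we therefore have
\begin{equation}\label{eq:width}
\theta^-\le\theta(p)\le\theta^+,\qquad\theta^+-\theta^-\le\eta\,\theta(p)+\tau .
\end{equation}
Let $e^-_\phi$ and $e_\phi^+$ be the least and greatest values of the sum defining $e_\phi$ as the fills range independently over their intervals $[\theta^-,\theta^+]$. Then
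\[e^+_\phi-e^-_\phi=\sum_{\text{contingent}}(\theta^+-\theta^-)\,|B[\phi]| .\]
The program for the cell asks for a point $p$ in the cell such that, for every $\phi\in S$,
\begin{equation}\label{eq:box}
\big(p(\phi)=1\ \text{ or }\ d_\phi(p(\phi))+e^-_\phi\le0\big)\quad\text{and}\quad\big(p(\phi)=0\ \text{ or }\ d_\phi(p(\phi))+e^+_\phi\ge0\big).
\end{equation}
Because $d_\phi$ is continuous and nonincreasing, the first condition has the form $p(\phi)\ge x$ and the second has the form $p(\phi)\le x'$. The rationals $x,x'$ are found in polynomial time by scanning the breakpoints of $d_\phi$. So the program is linear. We try all $N^R$ cells and return the first solution found.

\emph{Some program is feasible.} The map $p\mapsto\big(\clip(p(\phi)+z_\phi(p))\big)_{\phi\in S}$ is a continuous map of $[0,1]^S$ to itself, so it has a fixed point $p^*$. At this point $z_\phi(p^*)\le0$ unless $p^*(\phi)=1$, and $z_\phi(p^*)\ge0$ unless $p^*(\phi)=0$. In a cell containing $p^*$ we have $e^-_\phi\le e_\phi(p^*)\le e^+_\phi$, so $p^*$ satisfies \eqref{eq:box}.

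\emph{Every solution works.} Let $p$ solve the program for some cell, and let $V$ be a valuation. If $V(\phi)>p(\phi)$, then $p(\phi)<1$, and \eqref{eq:box} gives $z_\phi(p)\le e^+_\phi-e^-_\phi$. If $V(\phi)<p(\phi)$, then $p(\phi)>0$, and \eqref{eq:box} gives $z_\phi(p)\ge-(e^+_\phi-e^-_\phi)$. Hence
\[
\sum_{\phi\in S}z_\phi(p)\big(V(\phi)-p(\phi)\big)\le\sum_{\phi\in S}(e^+_\phi-e^-_\phi)=\sum_{\text{contingent}}(\theta^+-\theta^-)\|B\| .
\]
The left side is the sum in the statement. Now apply \eqref{eq:width} and the bound on total size.
\end{proof}

\subsection{The algorithm}

The algorithm has three parameters: a time bound $T$, rates $\eta_n\in[0,1]$, and a nondecreasing unbounded function $g$ with $1\le g(n)\le n$. Let $M_1,M_2,\dots$ be a polynomial-time enumeration of programs in which each program occurs infinitely often. Put
\[s_k=\min\{n:g(n)\ge k\},\qquad w_k=\frac{2^{-k}}{k\,s_k}.\]
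Let $H^k_n$ be the holdings of $M_k$, run as a trader from day $1$ and charged commission at rate $\eta_m$ on day $m$. Put $H^k_0=0$. Say that account $k$ is \emph{open on day $n$} if:
\begin{enumerate}
\item[(i)] $n\ge s_k$;
\item[(ii)] on every day $m\le n$, the program $M_k$ takes at most $kT(m)$ steps and posts a list of orders whose total size and total contingent rank are at most $k$;
\item[(iii)] $V(H^k_m)\ge-k$ for all $m<n$ and all $V\in K_m$.
\end{enumerate}
These conditions, and the orders posted on day $n$, depend on the prices only through $\pt_1,\dots,\pt_{n-1}$.

\begin{framed}
\noindent\textbf{Day $n$.} For each open account $k$, and each order $(\theta,B)$ that $M_k$ posts on day $n$, put $(\theta,w_kB)$ on a list. Let $\pt_n$ be the result of Lemma~\ref{lem:clear} for this list, with $\eta=\eta_n$, $\tau=n^{-2}$ and the grid
\[\gamma_0=0,\qquad\gamma_{i+1}=\min\big(1,(1+\eta_n)\gamma_i+n^{-2}\big),\]
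continued until it reaches $1$.
\end{framed}

\noindent The list has total size at most $\sum_kkw_k\le1$, and total contingent rank at most $g(n)^2$.

\begin{lemma}\label{lem:inex}
If $\eta_n\le\kappa$ for all large $n$, then no $T$-time trader exploits this market at rate $\kappa$.
\end{lemma}

\begin{proof}
Let $F^k_n$ be the sum of $H^k_m-H^k_{m-1}$ over the days $m\le n$ on which account $k$ is open. Holdings are net of commission, so Lemma~\ref{lem:clear} gives
\begin{equation}\label{eq:firm}
\sum_kw_kV(F^k_n)\le\sum_{m\le n}m^{-2}<2\qquad\text{for every valuation }V.
\end{equation}

Now let $V\in K_n$. Suppose account $k$ has been open by day $n$, and let $m\le n$ be the last such day. A failure of (ii) or (iii) is permanent, so $F^k_n=H^k_m-H^k_{s_k-1}$. By (ii), each of the first $m$ days changes the value of the holdings by at most $2k$. By (iii), and because the sets $K_n$ decrease, $V(H^k_{m-1})\ge-k$. So
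\[V(F^k_n)\ge-3k-2k(s_k-1)\ge-3ks_k .\]
Thus $w_kV(F^k_n)\ge-3\cdot2^{-k}$ for every $k$. With \eqref{eq:firm} this gives
\begin{equation}\label{eq:cap}
V(F^k_n)\le5/w_k\qquad\text{for all $k$, $n$ and $V\in K_n$.}
\end{equation}

Take a $T$-time trader whose holdings $H_n$ at rate $\kappa$ are bounded below on the sets $K_n$. Let $H'_n$ be its holdings at the rates $\eta_m$. Only finitely many of these rates exceed $\kappa$, so there is a constant $C$ with $V(H_n)\le V(H'_n)+C$ for all $n$ and $V$. In particular $H'_n$ is also bounded below on the sets $K_n$. Choose an index $k$ of this trader so large that (ii) and (iii) hold on all days. Then $H^k_n=H'_n$, and account $k$ is open from day $s_k$ on. By \eqref{eq:cap},
\[V(H_n)\le5/w_k+2ks_k+C\qquad\text{for all $n$ and $V\in K_n$.}\]
So the trader does not exploit the market.
\end{proof}

\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
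We compute $\pt_1,\dots,\pt_n$ in turn. By (ii), the list cleared on day $m$ has length polynomial in $T(m)$, whatever the lengths of earlier prices. Both grids used below also have polynomial length. So each $\pt_m$ and each $H^k_m$ that we need has length polynomial in $T(n)$, and precision does not compound from day to day.

Simulating the first $g(n)$ programs and answering their questions takes time polynomial in $T(n)$. Each instance of (iii) is a linear program in the sentences of $L_m$ and $H^k_m$. The total time is therefore
\[N^{g(n)^2}\cdot\poly(T(n)+|L_n|),\]
where $N$ bounds the number of grid intervals on days up to $n$, and the polynomial has absolute degree.

(a) Take $g(n)=\lceil(\log_2(n+1))^{1/3}\rceil$ and $\eta_n=1/g(n)$. Since $\eta_n\to0$, Lemma~\ref{lem:inex} applies to every $\kappa>0$. Grid points below $1$ satisfy $\gamma_i\ge n^{-2}(1+\eta_n)^{i-1}$ for $i\ge1$, so $N=O(g(n)\log n)$. Hence
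\[N^{g(n)^2}=\exp\big(O((\log n)^{2/3}\log\log n)\big)=n^{o(1)} .\]

(b) Spend $n$ steps computing $h(1),h(2),\dots$, and let $g(n)$ be the cube root of the last value obtained, rounded down and truncated to $[1,n]$. If no value is obtained, let $g(n)=1$. Then $g$ is nondecreasing and unbounded, and $g(n)^3\le h(n)$ for large $n$. Take $T(n)=n^{g(n)}$ and $\eta_n=0$. Every polynomial-time trader is a $T$-time trader, and Lemma~\ref{lem:inex} applies to every $\kappa\ge0$. Here $N=n^2$, so the running time is $n^{O(g(n)^2)}=O(n^{h(n)})$.
\end{proof}

\section{Lower Bounds}\label{sec:low}

\subsection{The exponent must grow}

The exponent in Theorem~\ref{thm:main}(b) may grow as slowly as we like. A simple diagonal argument shows that it cannot be bounded, under any criterion.

\begin{theorem}
No market computable in polynomial time satisfies Provability Induction for all polynomial-time sequences.
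\end{theorem}

\begin{proof}
By the diagonal lemma, take $\chi_n$ provably equivalent to $\quot{\pt_n(\chi_n)<1/2}$. Let $(\phi_n,\psi_n)=(\chi_n,\bot)$ if $\pt_n(\chi_n)<1/2$, and $(\phi_n,\psi_n)=(\top,\chi_n)$ otherwise. These are polynomial-time sequences of theorems and of refutable sentences. Yet on every day $\pt_n(\phi_n)<1/2$ or $\pt_n(\psi_n)\ge1/2$.
\end{proof}

\subsection{The cost of propositional consequence}

From now on, \emph{logical inductor} refers to the original criterion \cite{tark,li}, which we recall. A deductive process $\DP$ is a computable nested sequence of finite sets of sentences, which we take to be propositionally consistent. Holdings on day $n$ are valued in the propositional truth assignments that satisfy $D_n$. A trader outputs, in time polynomial in $n$, sentences and quantities to buy. The quantities are straight-line expressions in present and past prices, built from rationals, $+$, $\times$, $\max$ and $x\mapsto1/\max(1,x)$. There is no commission.

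Two very simple traders already make this criterion hard to meet. Divide the days into blocks $I_j=\{n:j^3\le n<(j+1)^3\}$. Given a polynomial-time sequence of sentences $(\phi_j)$, call $j$ \emph{cheap} if $\pt_n(\phi_j)<j^{-2}$ for some $n\in I_j$.

\begin{lemma}\label{lem:cheap}
Let $\MP$ be a logical inductor over $\DP$.
\begin{enumerate}
\item No assignment satisfying $\bigcup_nD_n$ makes $\phi_j$ true for infinitely many cheap $j$.
\item If $D_{j^3}$ propositionally refutes $\phi_j$ for all large $j$, then all large $j$ are cheap.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, on day $n\in I_j$ buy
\[x_n=\Big(1-\sum_{m\in I_j,\ m<n}x_m\Big)\clip\big(2-j^2\pt_n(\phi_j)\big)\]
shares of $\phi_j$. In block $j$ this buys at most one share, at cost at most $2j^{-2}$, and it buys a whole share if $j$ is cheap. Total spending is below $4$. An assignment of the forbidden kind would give the holdings unbounded value, so the trader would exploit $\MP$.

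For the second part, sell one share of $\phi_j$ on each day of every sufficiently late block $I_j$. The shares sold are worthless in every plausible assignment, so the holdings are worth exactly the revenue. The revenue is nonnegative, so it must be bounded. But $|I_j|\ge j^2$, so each block that is not cheap adds at least $1$.
\end{proof}

The algorithm of \cite{li}, like that of Theorem~\ref{thm:main}(a), takes its deductions as input. Any such algorithm for the original criterion solves SAT.

\begin{theorem}[NP-hardness]
Let $t$ be nondecreasing. Suppose that an algorithm, given $D_1,\dots,D_n$, outputs $\pt_n$ in time $t(n+|D_n|)$, where $|D_n|$ is the bit length, and yields a logical inductor over every deductive process. Then satisfiability of formulas of length $j$ is decidable in time $\poly(j)\cdot t(\poly(j))$.
\end{theorem}

\begin{proof}
Let the $\phi_j$ be distinct atoms, and reserve a disjoint set of further atoms for each $j$. We build $\DP$ by adding one sentence $\phi_j\to F_j$ on day $j^3$, where $F_j$ is a formula in the atoms reserved for $j$.

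Given $F_1,\dots,F_{j-1}$, we \emph{test} a formula $F$ by renaming its variables to those atoms, setting $F_j=F$, and running the algorithm through block $j$. Say that $F$ \emph{fools} the algorithm if it is satisfiable and $j$ is cheap, or it is unsatisfiable and $j$ is not cheap. Let $F_j$ be the first fooling formula of length at most $j$, or $\bot$ if there is none. The resulting process is computable. It is consistent, since every $\phi_j$ may be false.

One assignment satisfies $\bigcup_nD_n$ and makes $\phi_j$ true whenever $F_j$ is satisfiable. All such $j$ are cheap, so by the first part of Lemma~\ref{lem:cheap} only finitely many $F_j$ are satisfiable. By the second part, all large $j$ are cheap. So for large $j$, the formula $F_j$ does not fool the algorithm. This means that no formula of length at most $j$ does, and that $F_j=\bot$.

The sequence $(F_j)$ is thus given by a finite table. For large $j$, a formula of length $j$ is unsatisfiable exactly when its test makes $j$ cheap. The test takes the stated time.
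\end{proof}

For the most familiar deductive process, no complexity assumption is needed.

\begin{theorem}[Exponential Lower Bound]
Let $D_n$ be the set of sentences with PA-proofs of at most $n$ symbols. There is an $\eps>0$ such that no logical inductor over $\DP$ is computable in time $O(2^{n^\eps})$.
\end{theorem}

\begin{proof}
We first observe that there is an absolute constant $c_1$ with the following property. If a fixed one-tape machine $Q$ halts on input $j$ within $S$ steps, then $D_n$ propositionally decides $\quot{Q\text{ accepts }j}$, correctly, for some $n=O((\log jS)^{c_1})$.

To see this, consider the sentences ``after $s$ steps of $Q$ on input $j$, cell $i$ holds $a$'', with binary numerals, where $a$ also records the state if the head is at that cell. PA proves the general laws that give the initial configuration, that determine a cell from three cells one step earlier, and that settle acceptance once a halting state appears. An instance of one of these laws with $s,|i|\le2S$ follows by substitution and by calculations on numerals: successor, comparison and reading a bit. These calculations have proofs of length polynomial in $\log jS$ \cite{pudlak}, and they do not depend on $Q$. Together the instances imply the outcome of the computation by propositional logic alone.

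Now fix a positive $\eps<1/c_1$, and suppose that a logical inductor over $\DP$ is computable in time $O(2^{n^\eps})$. By the recursion theorem there is a machine $Q$ that accepts $j$ if $j$ is cheap for the sentences $\phi_j=\quot{Q\text{ accepts }j}$, and rejects otherwise. It runs for $2^{O(j^{3\eps})}$ steps. Since $j^{3\eps c_1}=o(j^3)$, the set $D_{j^3}$ correctly decides $\phi_j$ for all large $j$.

Truth in the standard model satisfies $\bigcup_nD_n$ and makes $\phi_j$ true for every cheap $j$. By the first part of Lemma~\ref{lem:cheap}, only finitely many $j$ are cheap. So $D_{j^3}$ refutes $\phi_j$ for all large $j$. By the second part, all large $j$ are cheap, a contradiction.
\end{proof}

\subsection{The cost of unbounded rank}

One might hope to save the original criterion by choosing a very slow deductive process. A second obstacle survives any such choice.

An instance of \textsc{Pure-Circuit} is a set of nodes, each the output of exactly one gate. A solution assigns each node a value in $\{0,1,*\}$, subject to two rules. A \textsc{nor} gate outputs $1$ if both inputs are $0$, and outputs $0$ if some input is $1$. A \textsc{purify} gate has one input and two outputs, at least one output is in $\{0,1\}$, and both outputs copy an input in $\{0,1\}$. Finding a solution is PPAD-complete \cite{pure}.

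\begin{theorem}\label{thm:ppad}
Let $\MP$ be a logical inductor over any deductive process enumerating the theorems of $\Gamma$. Let $(C_n)$ be a polynomial-time sequence of \textsc{Pure-Circuit} instances. There are sentences $\psi_{n,v}$, computable in time polynomial in $n$, such that rounding the prices $\pt_n(\psi_{n,v})$ solves $C_n$ for all large $n$.
\end{theorem}

\begin{proof}
We use Affine Provability Induction \cite[Section~4.5]{li}. It states that $\pt_n(A_n)\gtrsim_n0$ for any valid bundles $A_n$ whose coefficients, including the constant, have bounded $\ell_1$ norm and are generated from the prices in the same way as a trader's quantities.

Drop the subscript $n$ and write $p_v=\pt_n(\psi_v)$. For a \textsc{nor} gate with inputs $u,v$ and output $w$, put $\ell_w=\frac12-\max(p_u,p_v)$. For a \textsc{purify} gate with input $u$ and outputs $v,w$, put $\ell_v=p_u-\frac13$ and $\ell_w=p_u-\frac23$. By the recursion theorem we may take $\psi_w=\quot{\ell_w>0}$ for every node $w$. Put
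\[
\alpha_w=\clip(6\ell_w)\clip(11-12p_w),\qquad\beta_w=\clip(-6\ell_w)\clip(12p_w-1),\qquad\Sigma=\sum_w(\alpha_w+\beta_w),
\]
\[
A_n=\frac{1}{\max(1,\Sigma)}\sum_w\big(\alpha_w(\psi_w-1)-\beta_w\psi_w\big).
\]
This bundle is worth $0$ in every world, and its price is at most $-1/12$ if $\Sigma\ge1$. So $\Sigma<1$ for all large $n$. For such $n$ and every $w$, it follows that $\ell_w\ge\frac16$ implies $p_w\ge\frac56$, and $\ell_w\le-\frac16$ implies $p_w\le\frac16$.

Round prices at most $\frac16$ to $0$, prices at least $\frac56$ to $1$, and the rest to $*$. The two implications give the \textsc{nor} rule and the copying rule. For a \textsc{purify} gate, $p_u\ge\frac12$ makes $v$ equal to $1$, and $p_u\le\frac12$ makes $w$ equal to $0$. So every gate is satisfied.
\end{proof}

\noindent This is hardness for uniformly generated instances rather than for the worst case. A logical inductor running in time $n^{h(n)}$ would solve every such sequence of PPAD instances in about that time.

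\section{Discussion}\label{sec:disc}

The criterion of \cite{tark} is intractable, but the properties that recommend it are not. The cost has two sources. The reasoner is held responsible for every propositional consequence of what it has proved, and it must solve large systems of equations about its own current beliefs. Limit coherence, universal induction, timely learning, self-knowledge and self-trust need neither. A deterministic reasoner can have all of them in time polynomial in the cost of stating the patterns it learns.

Our results have limits. We do not claim every theorem of the long paper \cite{li}. We have not proved that our criterion is closed under conditioning, and Theorem~\ref{thm:ppad} shows that the affine theorems with unrestricted price-dependent coefficients are themselves a source of hardness. Our guarantees are also asymptotic. In Theorem~\ref{thm:main}(a) only about $(\log n)^{1/3}$ traders have been admitted by day $n$, so a given pattern may be learned extremely late. We have therefore met the demand for efficient running time in Desideratum~14 of \cite{li}, but not its demand for an algorithm usable in practice.

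Lemma~\ref{lem:clear} suggests where to look next. Its cost is exponential only in the contingent rank, so polynomially many traders who use plain orders could be served at once. A practical reasoner would have to choose which few contingent orders deserve its attention each day. This is a concrete form of the problem of deciding what to think about, which remains open.

\end{document}
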